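\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\RC}[1]{\mathfrak{R}_{#1}}
\newcommand{\XC}[1]{\mathfrak{X}_{#1}}
\newcommand{\SLm}[1]{\mathsf{SL}_{#1}}
\newcommand{\GLm}[1]{\mathsf{GL}_{#1}}
\newcommand{\SUm}[1]{\mathsf{SU}_{#1}}
\newcommand{\Um}[1]{\mathsf{U}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Singularities via small spheres]{Singularities of free group character varieties via small spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Florentino and Lawton proved that the singular points of the $\SLm{n}$, $\GLm{n}$, $\SUm{n}$ and $\Um{n}$-character varieties of a rank $r$ free group are the reducible representations, for $r,n\geq2$ and $(r,n)\neq(2,2)$. They also determined which of these spaces are topological manifolds with boundary. We derive both theorems from one observation: arbitrarily close to a reducible point, the irreducible locus contains an essential $2$-sphere. No slice theorem, group cohomology, or local model of a singularity is needed.
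\end{abstract}

\maketitle

\section{Introduction}

The character variety of a free group is a quotient of a smooth space, so its singularities all come from the group action. They are usually found by computing the quotient near a representation with non-trivial stabilizer. In this article we show that, for the linear and unitary groups, this computation can be replaced by a short argument with a single loop in the stabilizer.

Let $\F_r$ be the free group on $r$ generators. Throughout, $G$ is $\SLm{n}$ or $\GLm{n}$ (over $\C$), $K$ is the corresponding compact group $\SUm{n}$ or $\Um{n}$, and $H$ is any of the four. The group $H$ acts by conjugation on the manifold $\RC{r}(H)=\mathrm{Hom}(\F_r,H)\cong H^r$, and the character varieties are
$$\XC{r}(G)=\mathrm{Spec}_{max}\left(\C[\RC{r}(G)]^G\right),\qquad \XC{r}(K)=\RC{r}(K)/K.$$
The first is an affine variety and the second is a semi-algebraic set. In either case $\XC{r}(H)^{sing}$ is the set of points where the dimension of the Zariski tangent space exceeds that of the coordinate ring. A representation is \emph{reducible} if it preserves a subspace of $\C^n$ other than $0$ and $\C^n$. Such representations form a set $\RC{r}(H)^{red}$, whose image in $\XC{r}(H)$ is denoted $\XC{r}(H)^{red}$.

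Extending results for $\SLm{2}$ in \cite{HP} and for $\XC{2}(\SLm{3})$ in \cite{La}, Florentino and Lawton established the following.

\begin{thm}[\cite{FL12}]\label{theorem1}
Let $r,n\geq2$, and let $H$ be $\SLm{n}$, $\GLm{n}$, $\SUm{n}$ or $\Um{n}$. The equality $\XC{r}(H)^{sing}=\XC{r}(H)^{red}$ holds exactly when $(r,n)\neq(2,2)$.
\end{thm}

Their proof first shows that sums of two irreducibles are dense in the reducible locus. At such a sum it applies Luna's slice theorem, computes the action of the stabilizer on group cohomology, and recognizes a determinantal variety in the quotient. The other proofs we know also pass to slice representations. These include the proof of Le~Bruyn and Procesi \cite{LBP} for tuples of matrices, Richardson's \cite[Theorem 8.9]{Ri} for semisimple groups without rank one factors, and its extensions in \cite{FLR,GLR}.

Our proof, given in Section \ref{singularsection}, treats all reducible points at once. The irreducible representations form a principal $\p\GLm{n}$-bundle over their image in $\XC{r}(G)$. A block diagonal representation is fixed by the circle $\diag(zI_k,I_{n-k})$, $|z|=1$, and this circle is not contractible in $\p\GLm{n}$. The exact sequence of the bundle then gives an essential $2$-sphere in the irreducible part of every neighborhood of the reducible point. At a smooth point there could be no such sphere, because the reducible locus has real codimension at least $4$.

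The same sphere is non-zero in homology, so it also obstructs topological charts. In Section \ref{manifoldsection} we use it to recover the second main theorem of \cite{FL12}, whose $\SUm{2}$ case goes back to \cite{BC}.

\begin{thm}[\cite{FL12}]\label{theorem2}
Let $r,n\geq2$. The space $\XC{r}(G)$ is a topological manifold with boundary exactly when $(r,n)=(2,2)$, and $\XC{r}(K)$ is one exactly when $(r,n)$ is $(2,2)$, $(2,3)$ or $(3,2)$.
\end{thm}

Here the boundary may be empty. Besides textbook invariant theory and topology, we quote only the descriptions of the exceptional spaces listed in Section \ref{examples}. These are likewise quoted in \cite{FL12}, and they play no part in showing that any point is singular.

The closest earlier work is that of Florentino, Lawton and Ramras \cite{FLR}. Using the same bundle and general position, they show that the irreducible locus has second homotopy group $\Z/n\Z$. They also prove that $\pi_2(\XC{r}(G))=0$. In that paper Theorem \ref{theorem1} is an input. What we add is that a non-zero class can be found directly in every neighborhood of a reducible point, which makes Theorem \ref{theorem1} a consequence. The idea of detecting singularities by local homotopy groups goes back to Mumford \cite{Mu}. Herbig, Schwarz and Seaton \cite[Section 3]{HSS} use an exact homotopy sequence to rule out smoothness of symplectic quotients of slice representations.

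\section{Character Varieties}\label{charvar}

From now on $r,n\geq2$, and we put
$$m=(r-1)(n-1).$$
Thus $m=1$ means $(r,n)=(2,2)$, and $m=2$ means $(r,n)=(2,3)$ or $(3,2)$. Topological terms refer to the Euclidean topology unless we say otherwise. Let $\pi:\RC{r}(H)\to\XC{r}(H)$ be the quotient map, and write $[\rho]=\pi(\rho)$. For a subset $U$ of either space, $U^s$ denotes $U$ with its reducible points removed. The action factors through the connected group $\p H=H/Z(H)$, which is $\p\GLm{n}$ or $\p\Um{n}$. By Schur's Lemma, $\p H$ acts freely on $\RC{r}(H)^s$.

We use the standard description of the irreducible variety $\XC{r}(G)$; see \cite{Do} and \cite[Chapter 1]{LM}. The map $\pi$ is surjective, it takes invariant Zariski closed sets to Zariski closed sets, and $[\rho]=[\sigma]$ if and only if $\rho$ and $\sigma$ have isomorphic semisimplifications. Consequently:
\begin{enumerate}
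\item[(a)] the fiber of $\pi$ through an irreducible representation is its orbit;
\item[(b)] every reducible point is represented by a block diagonal representation with two blocks, of sizes $k$ and $n-k$ for some $0<k<n$.
\end{enumerate}
The blocks in (b) need not be irreducible. Both statements also hold for $K$, where all fibers are orbits and invariant subspaces have invariant orthogonal complements.

Generators $f_1,\dots,f_N$ of $\R[K^r]^K$ embed $\XC{r}(K)$ in $\R^N$ as a semi-algebraic set with coordinate ring $\R[K^r]^K$ (see \cite{PS}). Since $G$ is the complexification of $K$,
\begin{equation}\label{complexify}
\C[G^r]^G=\R[K^r]^K\otimes_\R\C.
\end{equation}
So the same functions embed $\XC{r}(G)$ in $\C^N$, and $\XC{r}(K)\subset\XC{r}(G)\cap\R^N$. By (a),
\begin{equation}\label{redK}
\XC{r}(K)^{red}=\XC{r}(K)\cap\XC{r}(G)^{red}.
\end{equation}

\subsection{Fixing the Determinant}
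Let $H$ be $\GLm{n}$ or $\Um{n}$, with center $T$ and determinant one subgroup $H'$. Then $H=(H'\times T)/\mu_n$, where $\mu_n$ is the group of $n$-th roots of unity. The action of $\mu_n^r$ on $(H')^r\times T^r$ commutes with conjugation, so $\XC{r}(H)=(\XC{r}(H')\times T^r)/\mu_n^r$, as noted in \cite{FL12}. Since $\mu_n^r$ acts freely on $T^r$, the map
\begin{equation}\label{cover}
\XC{r}(H')\times T^r\longrightarrow\XC{r}(H)
\end{equation}
is a finite covering, \'etale in the complex case. The preimage of $\XC{r}(H)^{red}$ is $\XC{r}(H')^{red}\times T^r$.

\subsection{Examples}\label{examples}
The Vogt--Fricke theorem says that the traces of $A$, $B$ and $AB$ give an isomorphism $\XC{2}(\SLm{2})\cong\C^3$; see \cite{Go}. By \cite[Section 6]{FL09}, the spaces $\XC{2}(\SUm{2})$, $\XC{3}(\SUm{2})$ and $\XC{2}(\SUm{3})$ are homeomorphic to a closed $3$-ball, to $S^6$ and to $S^8$, respectively. Together with \eqref{cover}, this shows that $\XC{r}(G)$ is smooth when $m=1$, and that $\XC{r}(K)$ is a topological manifold with boundary when $m\leq2$.

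\section{Singularities}\label{singularsection}

\subsection{General Position}
Let $Z$ be a closed subset of a smooth manifold $M$. We say $Z$ has \emph{codimension at least $c$} if it is covered by smooth images of finitely many manifolds of real dimension at most $\dim_\R M-c$. By transversality \cite[Chapter 3]{Hi}, $M-Z$ is dense when $c\geq1$, and moreover:
\begin{enumerate}
\item[(GP)] if $c\geq i+2$, then any map $S^i\to M-Z$ that is null-homotopic in $M$ is null-homotopic in $M-Z$.
\end{enumerate}

The following count is standard; compare \cite[Section 2]{FLR}.

\begin{lem}\label{upstairs}
The set $\RC{r}(H)^{red}$ is closed in $\RC{r}(H)$ and has codimension at least $2m$. For $H=G$ it is Zariski closed.
\end{lem}

\begin{proof}
For $0<k<n$, let $Y_k$ be the set of pairs $(W,\rho)$ in which $W\subset\C^n$ is a $k$-plane preserved by $\rho$. The group $H$ acts transitively on the Grassmannian of $k$-planes, which has real dimension $e=2k(n-k)\geq2(n-1)$. So the stabilizer $H_W$ has codimension $e$ in $H$, and $Y_k$ is a smooth bundle over the Grassmannian with fiber $(H_W)^r$. Hence
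$$\dim_\R Y_k=\dim_\R H^r-(r-1)e\leq\dim_\R H^r-2m.$$
The projections of the $Y_k$ to $\RC{r}(H)$ have union $\RC{r}(H)^{red}$. They are closed because the Grassmannian is compact, and Zariski closed for $H=G$ because it is projective.
\end{proof}

It follows that $\XC{r}(H)^{red}$ is closed, and is a subvariety when $H=G$.

\subsection{The Irreducible Locus}
The next lemma is classical \cite{Ar,Pr}. We include a direct proof, to make clear that it does not depend on Luna's theorem.

\begin{lem}\label{bundle}
The map $\pi:\RC{r}(H)^s\to\XC{r}(H)^s$ is a principal $\p H$-bundle over a manifold. Every point of $\XC{r}(G)^s$ is a smooth point of $\XC{r}(G)$.
\end{lem}

\begin{proof}
For $H=K$ this holds because $\p K$ is a compact Lie group acting freely. For $H=G$ we build a local section out of traces.

Extend representations linearly to the group algebra $\C\F_r$, and let $\rho$ be irreducible. By Burnside's Theorem there are $e_{ij}\in\C\F_r$ such that the $\rho(e_{ij})$ are the matrix units $E_{ij}$. The characteristic polynomial of $\sigma(e_{11})$ depends only on $x=[\sigma]$, and equals $(t-1)t^{n-1}$ at $[\rho]$. So on a neighborhood $U\subset\XC{r}(G)^s$ of $[\rho]$ it factors holomorphically as $(t-\mu(x))\,q_x(t)$, where $\mu(x)$ is a simple root and $\mu([\rho])=1$.

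The matrix $Q=q_x(\sigma(e_{11}))$ is a non-zero multiple of the spectral projection onto the $\mu(x)$-eigenline. Write $Q=v\varphi$ with $v$ a column and $\varphi$ a row. Let $A$ be the matrix with $i$-th row $\varphi\,\sigma(e_{1i})$, and let $B$ be the matrix with $j$-th column $\sigma(e_{j1})\,v$. For $w\in\F_r$,
$$(A\,\sigma(w)\,B)_{ij}=\tr\big(Q\,\sigma(e_{1i}\,w\,e_{j1})\big).$$
Thus $M_w(x)=A\,\sigma(w)\,B$ depends only on $x$, and does so holomorphically. At $\rho$ we have $Q=E_{11}$ and $M_1=I$. After shrinking $U$, the matrix $M_1=AB$ is therefore invertible, and
$$s(x)(w)=M_1(x)^{-1}M_w(x)=B^{-1}\sigma(w)B$$
defines a holomorphic section $s$ of $\pi$ over $U$.

The fibers over $U$ are free orbits, so $(g,x)\mapsto g\,s(x)\,g^{-1}$ is an equivariant holomorphic bijection $\p G\times U\to\pi^{-1}(U)$. Its inverse is $\sigma\mapsto([B],[\sigma])$. This is also holomorphic, since locally we may take $v$ to be a fixed non-zero column of $Q$. Hence the bundle is trivial over $U$. As $\p G\times U\cong\pi^{-1}(U)$ is smooth, so is $U$.
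\end{proof}

Put $d=r\dim_\C G-(n^2-1)$. By Lemmas \ref{upstairs} and \ref{bundle}, this is both the complex dimension of $\XC{r}(G)$ and the real dimension of $\XC{r}(K)^s$. In particular $\dim_\C\XC{r}(\GLm{n})=(r-1)n^2+1$, a formula that also holds for $n=1$.

\begin{lem}\label{downstairs}
Both $\dim_\C\XC{r}(G)^{red}$ and $\dim_\R\XC{r}(K)^{red}$ are at most $d-(2m-1)$.
\end{lem}

\begin{proof}
By (b), $\XC{r}(\GLm{n})^{red}$ is covered by the images of the direct sum morphisms $\XC{r}(\GLm{k})\times\XC{r}(\GLm{n-k})\to\XC{r}(\GLm{n})$, for $0<k<n$. The dimension of the target exceeds that of the source by
$$2(r-1)k(n-k)-1\geq2m-1.$$
The bound for $\SLm{n}$ follows from \eqref{cover}. The bound for $K$ follows from \eqref{redK}, because the dimension of a semi-algebraic subset of $\R^N$ equals the complex dimension of its Zariski closure in $\C^N$ (see \cite[Section 2.8]{BCR}).
\end{proof}

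\subsection{Small Spheres}
We come to the main step.

\begin{prop}\label{sphere}
Let $m\geq2$, and let $U\subset\XC{r}(H)$ be any open set containing a reducible point. For some base point, the connecting homomorphism
$$\partial:\pi_2(U^s)\longrightarrow\pi_1(\p H)$$
of the bundle in Lemma \ref{bundle} is non-zero.
\end{prop}

\begin{proof}
The set $V=\pi^{-1}(U)$ is an invariant open subset of the manifold $\RC{r}(H)$. By (b) it contains a block diagonal $\rho$ with blocks of sizes $k$ and $n-k$, where $0<k<n$. This $\rho$ is fixed by every point of the loop
$$\lambda(t)=\left[\diag(e^{2\pi it}I_k,\,I_{n-k})\right]\in\p H,\qquad 0\leq t\leq1.$$
The lift of $\lambda$ to the covering group $\SLm{n}$ or $\SUm{n}$ is the path
$$t\mapsto e^{-2\pi ikt/n}\diag(e^{2\pi it}I_k,\,I_{n-k}),$$
which runs from $I$ to $e^{-2\pi ik/n}I\neq I$. So $[\lambda]\neq0$ in $\pi_1(\p H)$.

Irreducibles are dense, so there is a path $\sigma_u$ in $V$ from an irreducible $\sigma_0=\sigma$ to $\sigma_1=\rho$. The loops $t\mapsto\lambda(t)\,\sigma_u\,\lambda(t)^{-1}$ all lie in $V$, and the one with $u=1$ is constant. Thus $\lambda\sigma\lambda^{-1}$ is null-homotopic in $V$. By Lemma \ref{upstairs} the reducibles have codimension at least $2m\geq4$, so by (GP) this loop is null-homotopic in $V^s$.

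In other words, $[\lambda]$ is killed by the second map in the exact sequence
$$\pi_2(U^s,[\sigma])\xrightarrow{\ \partial\ }\pi_1(\p H)\longrightarrow\pi_1(V^s,\sigma).$$
It therefore lies in the image of $\partial$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}: the Complex Groups}
If $m=1$, then $\XC{r}(G)$ is smooth by Section \ref{examples}, while the trivial representation is reducible. So the two loci differ.

Let $m\geq2$. Lemma \ref{bundle} gives $\XC{r}(G)^{sing}\subset\XC{r}(G)^{red}$. Suppose some reducible point were smooth, and let $U$ be a coordinate ball around it. A variety is a finite union of smooth locally closed subvarieties. So by Lemma \ref{downstairs} the reducible locus has codimension at least $2(2m-1)\geq6$ in $U$. Since $U$ is contractible, (GP) gives $\pi_2(U^s)=0$ for every base point. This contradicts Proposition \ref{sphere}.\qed

\subsection{Proof of Theorem \ref{theorem1}: the Compact Groups}
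By \eqref{complexify}, real generators of the ideal of $\XC{r}(K)\subset\R^N$ also generate the ideal of $\XC{r}(G)\subset\C^N$, and the two coordinate rings have the same dimension. At a point of $\XC{r}(K)$, the two Zariski tangent spaces are the real and complex kernels of the same real Jacobian matrix. Hence
$$\XC{r}(K)^{sing}=\XC{r}(K)\cap\XC{r}(G)^{sing}.$$
For $m\geq2$ this equals $\XC{r}(K)^{red}$, by the complex case and \eqref{redK}. For $m=1$ it is empty, whereas $\XC{r}(K)^{red}$ is not.\qed

\subsection{Remarks on Other Groups}
The argument relies on two features of our groups: $\p H$ acts freely on the irreducibles, and the loop $\lambda$ is essential. The second fails whenever the adjoint group is simply connected, as for $E_8$. So the method does not replace \cite{Ri,GLR} for general reductive groups. Nor does it produce the explicit local models found in \cite{FL12}.

\section{Local Homology and the Manifold Cases}\label{manifoldsection}

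In a topological chart the reducible locus might be wildly embedded, so (GP) is not available. We use integral homology and duality in its place.

\begin{lem}\label{homology}
Under the hypotheses of Proposition \ref{sphere}, $H_2(U^s)\neq0$.
\end{lem}

\begin{proof}
Let $f:U^s\to B\p H$ classify the bundle of Lemma \ref{bundle}. The isomorphism $\pi_2(B\p H)\cong\pi_1(\p H)$ identifies $f_*$ with $\partial$. So there is a map $\alpha:S^2\to U^s$ for which $f\circ\alpha$ is essential. Since $\p H$ is connected, $B\p H$ is simply connected. By the Hurewicz Theorem $f\circ\alpha$ is non-zero in homology, and hence so is $\alpha$.
\end{proof}

This gives a statement at every reducible point. It was conjectured for $K$ in \cite{FL12}; for complex reductive groups compare \cite{GLR}.

\begin{thm}\label{nochart}
Suppose that $H=G$ and $m\geq2$, or that $H=K$ and $m\geq3$. Then no point of $\XC{r}(H)^{red}$ has an open neighborhood in $\XC{r}(H)$ homeomorphic to a Euclidean space or to a closed half-space.
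\end{thm}

\begin{proof}
Let $D$ be the real dimension of the manifold $\XC{r}(H)^s$. By Lemma \ref{downstairs}, the semi-algebraic set $\XC{r}(H)^{red}$ has real dimension at most $D-2(2m-1)$ if $H=G$, and at most $D-(2m-1)$ if $H=K$. Under our hypotheses it has dimension at most $D-4$.

Suppose $U$ is such a neighborhood, and let $E$ be $U$ with its boundary, if any, removed. The open subset $U^s$ is a $D$-manifold without boundary, and it is non-empty because irreducibles are dense. By invariance of domain, $E\cong\R^D$ and $U^s\subset E$. So $U^s=E-Z$, where $Z=E\cap\XC{r}(H)^{red}$ is closed in $E$.

Alexander duality \cite[Section 6.9]{Sp} states that
$$H_i(\R^D,\R^D-Z)\cong\check H^{D-i}_c(Z)$$
for every closed $Z\subset\R^D$, where $\check H_c$ is \v{C}ech cohomology with compact supports. Our $Z$ is an open subset of $\XC{r}(H)^{red}$, so it has covering dimension at most $D-4$, and $\check H_c^{D-3}(Z)=0$. Both ends of the exact sequence
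$$H_3(E,U^s)\longrightarrow H_2(U^s)\longrightarrow H_2(E)$$
therefore vanish. This contradicts Lemma \ref{homology}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Reducible points always exist. So Theorem \ref{nochart} shows that $\XC{r}(G)$ is not a manifold with boundary when $m\geq2$, and that $\XC{r}(K)$ is not one when $m\geq3$. The remaining cases are the examples of Section \ref{examples}.
\end{proof}

\end{document}
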